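\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\title{Optimal Pl\"unnecke inequalities for sums of dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\maketitle
\begin{abstract}
We prove that $\abs{A+A}\leq K\abs{A}$ implies
$\abs{\lambda_1\cdot A+\dotsb+\lambda_k\cdot A}\leq K^{O(k+L)}\abs{A}$, where
$L=\log_2\sum\abs{\lambda_i}$. This answers questions of Bukh and of Bush and
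Zhao. When $L/k\to\infty$ we obtain the sharp exponent $(1+o(1))L$. We also
determine, up to a constant factor, the best exponent for dilates by
polynomials in any fixed number of commuting linear maps.
\end{abstract}

\section*{Introduction}
Let $A$ be a finite non-empty subset of an abelian group $G$. If $\lambda$ is
an integer, or an endomorphism of $G$, we write $\lambda\cdot A$ for the image
of $A$ under $\lambda$. This paper is about the least $p$ for which
$\abs{A+A}\leq K\abs{A}$ always implies
\begin{equation}\label{goal}
\abs{\lambda_1\cdot A+\dotsb+\lambda_k\cdot A}\leq K^p\abs{A}.
\end{equation}
Throughout, $\log$ is the logarithm to base $2$. For non-zero integers
$\lambda_1,\dotsc,\lambda_k$ put $L=\log\sum_i\abs{\lambda_i}$.

Pl\"unnecke's inequality gives $p\leq 2^L$. Bukh \cite{Buk} improved this to
$p\leq 7+12\sum_i\log(1+\abs{\lambda_i})$. When $\abs{\lambda_i}\leq 2^k$ his
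exponent is $O(k^2)$, and he asked whether it can be lowered to $O(k)$. Bush
and Zhao \cite{BZ} reached $O(k^2/\log k)$, and asked more generally whether
$p=O(k+L)$. For the smallest case, $A+2\cdot A$, Hanson and Petridis \cite{HP}
obtained $p\leq 2.95$. Freiman-type theorems also give bounds, as Schoen and
Shkredov \cite{SS} showed, but with an exponent that grows with $K$. For
instance, Raghavan's theorem \cite{Rag} yields $O((k+L)\log\log K)$ for large
$K$. Our first result answers both questions.

\begin{theorem}\label{intthm}
Suppose $\abs{A+A}\leq K\abs{A}$ or $\abs{A-A}\leq K\abs{A}$. Then for all
non-zero integers $\lambda_1,\dotsc,\lambda_k$ the inequality \eqref{goal}
holds with
\[
p=L+O\bigl(k\log(2+L/k)\bigr),
\]
where the implied constant is absolute. In particular, $p=O(k+L)$.
\end{theorem}

Suppose the $\lambda_i$ have no common factor. Long intervals of integers show
that $p\geq L$ is necessary, and rapidly increasing sequences show that
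$p\geq k-1$ is necessary. So theorem~\ref{intthm} gives the order of magnitude
of the best exponent for every such choice of coefficients with $k\geq 2$, and
its asymptotic value when $L/k\to\infty$.

The bound $O(k+L)$ is the simplest case of our main result, which allows the
dilations to be polynomials in several linear maps. The logarithm of the size
of the coefficients plays the part of one more degree.

\begin{theorem}\label{mainthm}
Let $n\geq 0$, let $\alpha_1,\dotsc,\alpha_n$ be commuting endomorphisms of
$G$, and let $\alpha_0$ be the identity. Suppose
$\abs{A+\alpha_j\cdot A}\leq K\abs{A}$ for $0\leq j\leq n$. Let
$h_0,\dotsc,h_n$ be positive integers. Suppose
$P_1,\dotsc,P_k\in\Z[x_1,\dotsc,x_n]$ have degree at most $h_j$ in $x_j$, and
coefficients of absolute value at most $2^{h_0}/k$. Put
\begin{equation}\label{deft}
t=\max\biggl\{1,\ \max_{\emptyset\neq J\subset\{0,\dotsc,n\}}
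\Bigl(\frac1k\prod_{j\in J}h_j\Bigr)^{1/\abs{J}}\biggr\}.
\end{equation}
Then, with $\alpha=(\alpha_1,\dotsc,\alpha_n)$ and $C_n$ depending only on $n$,
\[
\abs{P_1(\alpha)\cdot A+\dotsb+P_k(\alpha)\cdot A}\leq K^{C_nkt}\abs{A}.
\]
\end{theorem}

\begin{theorem}\label{sharpthm}
For all $n$, all $k\geq 2$ and all $h_0,\dotsc,h_n$ with $h_0\geq 2\log k$,
there are real numbers $\alpha_j$, a set $A\subset\R$, a number $K>1$ and
polynomials $P_i$ that satisfy the hypotheses of theorem~\ref{mainthm} and
\[
\abs{P_1(\alpha)\cdot A+\dotsb+P_k(\alpha)\cdot A}\geq K^{c_nkt}\abs{A},
\]
where $c_n>0$ depends only on $n$.
\end{theorem}

The restriction on $h_0$ costs nothing: the $P_i$ all vanish unless
$h_0\geq\log k$, and doubling $h_0$ at most doubles $t$.

For a single map $\alpha$ the best exponent thus has order
\[
k+h_0+h_1+\sqrt{kh_0h_1}.
\]
For $A+P(\alpha)\cdot A$ this is the sum of the degree and the logarithmic
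height of $P$, whereas treating the monomials one at a time gives their
product. On the other hand, for $k$ polynomials whose degrees and coefficients
are at most $k$ the best exponent has order $k\sqrt{\log k}$. So the direct
analogue of Bukh's question for polynomials has a negative answer.

The case $k=2$ is already strong enough to give a lower bound for
$\abs{A+\alpha\cdot A}$.

\begin{corollary}\label{transcor}
Let $A$ be a finite subset of a field, with $\abs{A}\geq 4$, and let
$h=\lceil\sqrt{2\log\abs{A}}\rceil$. Suppose an element $\alpha$ of the field
is not a root of any non-zero integer polynomial of degree at most $h$ with
coefficients in $[-2^h,2^h]$. Then
$\abs{A+\alpha\cdot A}\geq 2^{c\sqrt{\log\abs{A}}}\abs{A}$ for an absolute
constant $c>0$.
\end{corollary}

For transcendental complex $\alpha$ this is the theorem of Conlon and Lim
\cite{CL}, which settled a problem of Konyagin and {\L}aba \cite{KL}.

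The proofs use entropy. We replace $A$ by random variables that minimize a
penalized doubling constant. This idea is due to Gowers, Green, Manners and Tao
\cite{GGMT}. Raghavan \cite{Rag} used it in general groups to control iterated
sums, with a loss of a factor $\log\log K$. The main new step is
lemma~\ref{decay}: once the minimization is done, the doubling of a variable
that is nearly invariant under dilation by $2$ decreases under repeated
addition. Its proof adapts the `endgame' of \cite{GGMT}, with the invariance
taking the place of torsion. We neither use nor prove the polynomial
Freiman--Ruzsa conjecture for the integers.

Section~\ref{sectools} collects the entropy inequalities that we use, and
section~\ref{secgrowth} contains the growth estimates.
Theorems~\ref{mainthm} and~\ref{sharpthm} and corollary~\ref{transcor} are
proved in section~\ref{secpoly}, and theorem~\ref{intthm} in
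section~\ref{secint}.

\section{Notation and tools}\label{sectools}
We write $m*A$ for the sum of $m$ copies of $A$.

\begin{lemma}[Pl\"unnecke--Ruzsa inequalities \cite{Ruz}]\label{plunnecke}
If $\abs{A+A}\leq K\abs{A}$ or $\abs{A-A}\leq K\abs{A}$, then
$\abs{l*A-m*A}\leq K^{l+m}\abs{A}$. Also
$\abs{A+A}\abs{B}\leq\abs{A+B}^2$ for every finite set $B$.
\end{lemma}

All random variables take finitely many values. We write $H$ for entropy, $I$
for mutual information and $D(\cdot\,\|\,\cdot)$ for relative entropy. For
$G$-valued $X$ and $Y$, let $X\oplus Y$ be the sum of independent copies of $X$
and $Y$. Let $m*X$ be the sum of $m$ independent copies of $X$, and let
$\gamma\cdot X$ be the image of $X$ under an endomorphism $\gamma$. We call $X$
\emph{symmetric} if it has the same law as $-X$. We call $X$ a \emph{summand}
of $Y$ if $Y$ has the law of $X\oplus N$ for some $N$; in that case
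$H(X)\leq H(Y)$. Put
\[
\Phi_X(Y)=H(X\oplus Y)-H(X),\qquad \delta(X)=\Phi_X(X).
\]
Thus $\delta(X)$ is the analogue of $\log K$. If $X$ and $Y$ are independent,
then $\Phi_X(Y)=I(Y;X+Y)$. The following standard facts will often be used
without comment.

\begin{lemma}\label{basic}
For all $G$-valued random variables and every endomorphism $\gamma$:
\begin{enumerate}
\item $0\leq\Phi_{X\oplus N}(Y)\leq\Phi_X(Y)$ and
$\Phi_{\gamma\cdot X}(\gamma\cdot Y)\leq\Phi_X(Y)$;
\item $\Phi_X(Y\oplus Z)\leq\Phi_X(Y)+\Phi_X(Z)$;
\item $H(X\oplus\gamma\cdot X\oplus\dotsb\oplus\gamma^h\cdot X)
\leq H(X)+h\Phi_X(\gamma\cdot X)$;
\item $\Phi_{m*X}(X)\leq\delta(u*X)/u$, where $u=\lceil m/2\rceil$;
\item $\Phi_X(2\cdot X)\leq 3\delta(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the data processing inequality. Parts (b) and (c) follow from it by
adding one term at a time, and (d) follows from
$\delta(u*X)=\sum_{j=u}^{2u-1}\Phi_{j*X}(X)$. For (e), let $X,X',X''$ be
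independent copies. Then
$\Phi_{2*X}(2\cdot X)\leq I(X;X+X',X+X'')\leq 2\delta(X)$, while
$\Phi_X(2\cdot X)\leq\delta(X)+\Phi_{2*X}(2\cdot X)$.
\end{proof}

\begin{lemma}[Entropic Balog--Szemer\'edi--Gowers lemma \cite{GGMT}]\label{bsg}
Let $U,V$ be jointly distributed, let $Z=U+V$, and let $N_z$ be $U$ conditioned
on $Z=z$. Then
\[
\sum_z\Pr(Z=z)\,\delta(N_z)\leq 3I(U;V)+2H(Z)-H(U)-H(V).
\]
\end{lemma}
\begin{proof}
Let $(U_1,V_1)$ and $(U_2,V_2)$ be conditionally independent copies of $(U,V)$
given $Z$. Their joint entropy is $2H(U,V)-H(Z)$. The variable
$F=U_1-V_2=U_2-V_1$ is determined by each of $(U_1,V_2)$ and $(U_2,V_1)$, so
submodularity gives $H(F)\leq H(Z)+2I(U;V)$. As $F=U_1+U_2-Z$, the sum in the
lemma equals $H(F\mid Z)-H(U\mid Z)$. Finally, $H(U\mid Z)=H(U,V)-H(Z)$.
\end{proof}

The next lemma bounds the size of a sumset by the entropy of a sum of
independent variables. It takes the place of a covering lemma.

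\begin{lemma}\label{cover}
Let $\gamma_1,\dotsc,\gamma_N$ be endomorphisms of $G$. For $1\leq i\leq k$ let
$\lambda_i=\sum_j\sigma_{ij}\gamma_j$ with $\sigma_{ij}\in\{0,\pm1\}$. Then for
every symmetric $Y$ and every positive integer $q$,
\[
\log\Bigl\lvert\sum_i\lambda_i\cdot A\Bigr\rvert\leq
H\Bigl(kq*\bigoplus_j\gamma_j\cdot Y\Bigr)
+k\bigl(\log\abs{A+\supp Y}-H(Y)\bigr)+kN\Phi_{q*Y}(Y).
\]
\end{lemma}
\begin{proof}
Choose a random $V=(V_1,\dotsc,V_k)\in A^k$ so that $S=\sum_i\lambda_iV_i$ is
uniform on the sumset. Let $Y_i$ be copies of $Y$ and $Z_{ij}$ copies of $q*Y$,
independent of each other and of $V$. Put
\[
W_i=V_i+Y_i,\qquad R_{ij}=\sigma_{ij}V_i+Z_{ij},\qquad
Z=\sum_{i,j}\gamma_jZ_{ij}.
\]
Since $S+Z=\sum_{i,j}\gamma_jR_{ij}$, we have
\[
H(S)-H(Z)\leq I(V;S+Z)\leq I(V;W,R)=H(W,R)-kH(Y)-kNH(q*Y).
\]
The variables $W_i$ and $R_{ij}-\sigma_{ij}W_i=Z_{ij}-\sigma_{ij}Y_i$ determine
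$(W,R)$. Each of the former has entropy at most $\log\abs{A+\supp Y}$, and each
of the latter has entropy at most $H((q+1)*Y)$.
\end{proof}

\section{Growth of regular random variables}\label{secgrowth}
Fix commuting endomorphisms $\alpha_0=1,\alpha_1,\dotsc,\alpha_n$, positive
weights $w_0=1,w_1,\dotsc,w_n$ with sum $w$, and $\eta>0$. Define
\[
\tau(X,Y)=\sum_{j=0}^n w_j\bigl(\Phi_X(\alpha_j\cdot Y)
+\Phi_Y(\alpha_j\cdot X)\bigr)-\eta\bigl(H(X)+H(Y)\bigr).
\]

\begin{definition}
The pair $(X,Y)$ is \emph{$\tau$-regular} if, whenever $W,W'$ are random
variables and $(X,W)$ is independent of $(Y,W')$,
\begin{multline}\label{regular}
\sum_j w_j\bigl(I(W,W';X+\alpha_jY)+I(W,W';Y+\alpha_jX)\bigr)\\
\leq(w+\eta)\bigl(I(W;X)+I(W';Y)\bigr).
\end{multline}
A variable $T$ is $\tau$-regular if the pair $(T,T)$ is. In the case $n=0$ we
say \emph{$\eta$-regular} instead.
\end{definition}

This is a property of the laws of $X$ and $Y$. It says that conditioning $X$ on
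$W$ and $Y$ on $W'$ does not decrease $\tau$ on average. So a pair that
minimizes $\tau$ among all pairs supported on a given set is $\tau$-regular.
Dropping the terms with $j\geq 1$ on the left of \eqref{regular} shows that a
$\tau$-regular variable is $(\eta+w-1)$-regular. Unlike minimality, regularity
is preserved by sums and dilations.

\begin{lemma}\label{closure}
Let $(X,Y)$, $(X_1,Y_1)$ and $(X_2,Y_2)$ be $\tau$-regular.
\begin{enumerate}
\item If $\gamma$ commutes with the $\alpha_j$, then $(Y,X)$ and
$(\gamma\cdot X,\gamma\cdot Y)$ are $\tau$-regular.
\item The pair $(X_1\oplus X_2,Y_1\oplus Y_2)$ is $\tau$-regular.
\item For all $N,N'$ we have $\tau(N\oplus X,N'\oplus Y)\leq\tau(N,N')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The definition is symmetric in $X$ and $Y$. Given $W$ jointly distributed
with $\gamma X$, take it to be conditionally independent of $X$ given
$\gamma X$. Then $I(W;X)=I(W;\gamma X)$. Do the same for $W'$, and apply data
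processing to the left side of \eqref{regular}.

(b) This is the usual tensorization argument. As in (a), we may assume that
$I(W;X_1+X_2)=I(W;X_1,X_2)$, and likewise for $W'$. Let $S_i=X_i+\alpha_jY_i$.
By the chain rule,
\[
I(W,W';S_1+S_2)\leq I(W,W';S_1)+I(W,X_1,W',Y_1;S_2).
\]
The same holds for $S_i=Y_i+\alpha_jX_i$. Now apply \eqref{regular} to
$(X_1,Y_1)$ with $W,W'$, and to $(X_2,Y_2)$ with $(W,X_1),(W',Y_1)$. The right
sides add up correctly because $I(W;X_1)+I(W,X_1;X_2)=I(W;X_1,X_2)$.

(c) Take $X,Y,N,N'$ independent, $W=N+X$ and $W'=N'+Y$. Then
$I(W;X)=H(W)-H(N)$ and
\[
I(W,W';X+\alpha_jY)\geq H(W+\alpha_jW')-H(N+\alpha_jN').
\]
Substitute these, and their counterparts with the roles exchanged, into
\eqref{regular}.
\end{proof}

For an $\eta$-regular $T$ and an arbitrary $N$, part (c) reads
\begin{equation}\label{addreg}
\delta(N\oplus T)\leq\delta(N)+\eta\Phi_N(T).
\end{equation}
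This is close to the estimate for iterated sums in \cite[section~3]{Rag}. On
its own it allows $\delta(m*T)$ to grow like a small power of $m$. The next
lemma removes that growth.

\begin{lemma}\label{decay}
There are absolute constants $M\geq 4$ and $0<\eta_0\leq M^{-3}/200$ with the
following property. If $T$ is symmetric and $\eta_0$-regular, and
$2\cdot(18*T)$ is a summand of $(19*T)\oplus R$, then
\[
\delta(M*T)\leq 0.99\,\delta(T)+M\Phi_T(R).
\]
\end{lemma}
\begin{proof}
Let $u_0$ be a large power of two, let $M=2^{20}u_0$, and let $\eta_0$ be
sufficiently small in terms of $M$. In this proof the implied constants do not
depend on these choices. Write $\delta=\delta(T)$ and $f(m)=H(m*T)$. By
\eqref{addreg} and lemma~\ref{basic}, for $m\leq 2M$ we have
\begin{equation}\label{apriori}
f(m)-f(1)\leq 2M\delta,\qquad \delta(m*T)\leq 1.001\,\delta,\qquad
f(m+1)-f(m)\leq 3\delta/m.
\end{equation}
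Define
\begin{align*}
\Psi(u)={}&3\bigl(f(16u)-f(10u)-f(128u)+f(80u)\bigr)\\
&+2\bigl(f(79u)+f(68u)-f(48u)-f(80u)\bigr).
\end{align*}
The lemma is immediate from the following two claims.

\begin{claim}\label{claimone}
For every $u\leq u_0$ we have
$\delta(M*T)\leq\Psi(u)+0.01\,\delta+2u\Phi_T(R)$.
\end{claim}
\begin{claim}\label{claimtwo}
For some $u\leq u_0$ we have $\Psi(u)\leq 0.98\,\delta$.
\end{claim}

\begin{proof}[Proof of claim~\ref{claimone}]
Let $X_1,\dotsc,X_8$ be copies of $6u*T$ and $Y_1,\dotsc,Y_8$ copies of
$10u*T$, all independent. Put
\[
W_j=X_j+Y_j,\qquad U=\sum_{j=1}^8X_j,\qquad V=W_1+W_2+W_3,\qquad
S=\sum_{j=1}^8W_j.
\]
The variables $24u*T$, $12u*T$ and $6u*T$ are $\eta_0$-regular. Applying
\eqref{regular} to each in turn gives
$I(U;W_1,\dotsc,W_8)\leq(1+\eta_0)^3I(X_1;W_1)$. Since $V$ and $S$ are
functions of the $W_j$,
\begin{align*}
I(U;V\mid S)&\leq I(U;W_1,\dotsc,W_8)-I(U;S)\\
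&\leq f(16u)-f(10u)-f(128u)+f(80u)+O(M\eta_0\delta).
\end{align*}
Also
\[
H(U\mid S)=H(V\mid S)=f(48u)+f(80u)-f(128u).
\]
Let $X=X_1+X_2+X_3$, which is a copy of $18u*T$. Then $U+V$ is the sum of $2X$
and an independent copy of $60u*T$. By hypothesis it is therefore a summand of
$(79u*T)\oplus(u*R)$. Moreover $S-U-V=Y_4+\dotsb+Y_8-X$ is a copy of $68u*T$,
because $T$ is symmetric. Hence
\[
H(U+V\mid S)\leq f(79u)+u\Phi_T(R)+f(68u)-f(128u).
\]
Let $N$ be $U$ conditioned on the values of $S$ and $U+V$, and let $\E$ denote
the average over these values. Apply lemma~\ref{bsg} for each value of $S$. The
last three displays give
\begin{equation}\label{smallN}
\E\,\delta(N)\leq\Psi(u)+2u\Phi_T(R)+O(M\eta_0\delta).
\end{equation}

It remains to pass from $N$ to $M*T$. Given $X$, the triple $(U,V,S)$
determines three independent sums of copies of $T$. So
\[
\E H(N)=H(U,V,S)-H(S-U-V,S)\geq 3f(1)-2f(128u).
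\]
Conditioning does not increase entropy, so
$\E H(N\oplus(M*T))\leq f(M+48u)$. Together these give
$\E\,\Phi_N(M*T)=O(M\delta)$. Now \eqref{addreg}, applied to $M*T$, yields
\[
f(2M)-f(M+48u)\leq\E\,\delta\bigl(N\oplus(M*T)\bigr)
\leq\E\,\delta(N)+O(M\eta_0\delta).
\]
By \eqref{apriori} the left side is at least $\delta(M*T)-144u\delta/M$. The
claim follows from \eqref{smallN} and the choice of $M$ and $\eta_0$.
\end{proof}

\begin{proof}[Proof of claim~\ref{claimtwo}]
For an integer $2\leq a\leq 128$ we have
\[
\sum_{u\leq u_0}\frac{f(au)-f(u)}{u}
=\sum_{m<au_0}\bigl(f(m+1)-f(m)\bigr)\sum_{m/a<u\leq\min(m,u_0)}\frac1u.
\]
The inner sum is $\ln a+O(1/m)$ for $m<u_0$, and $O(1)$ otherwise. By
\eqref{apriori} the total is $(f(u_0)-f(1))\ln a+O(\delta)$. The coefficients
in $\Psi$ sum to zero, and $16\cdot80=10\cdot128$. Therefore
\[
\sum_{u\leq u_0}\frac{\Psi(u)}{u}
=2\ln\frac{79\cdot68}{48\cdot80}\,\bigl(f(u_0)-f(1)\bigr)+O(\delta).
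\]
By \eqref{apriori} again, $f(u_0)-f(1)\leq 1.001\,\delta\log u_0$. Since
$2\log\frac{79\cdot68}{48\cdot80}=0.9687\ldots$, the sum is at most
$0.97\,\delta\ln u_0+O(\delta)$. As $\sum_{u\leq u_0}1/u\geq\ln u_0$, the claim
holds once $u_0$ is large enough.
\end{proof}
This completes the proof of lemma~\ref{decay}.
\end{proof}

From now on $M$ and $\eta_0$ are fixed. We apply the lemma to sums of dilates
by consecutive powers of two, on which dilation by $2$ acts as a shift. Write
\[
B_r(Y)=Y\oplus 2\cdot Y\oplus\dotsb\oplus 2^{r-1}\cdot Y.
\]

\begin{lemma}\label{growth}
Let $Y$ be symmetric and $\eta_0$-regular. For all integers $r,q\geq1$ and
$0\leq i<i'$:
\begin{enumerate}
\item $H(2^r*B_r(Y))\leq H(Y)+O(r\delta(Y))$;
\item $\Phi_{q*Y}(Y)=O(\delta(Y)/\sqrt q)$;
\item $H(M^{i'}*B_r(Y))\leq H(M^i*B_r(Y))+O\bigl((0.99^ir+i')\delta(Y)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\delta=\delta(Y)$. By lemma~\ref{closure}, every sum of independent
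integer dilates of $Y$ is symmetric and $\eta_0$-regular.

(a) Let $m_0=18$ and $m_{j+1}=m_j+\lfloor m_j/18\rfloor$, so that
\[
37/36\leq m_{j+1}/m_j\leq 19/18\leq(37/36)^2.
\]
Let $s$ be the least integer with $(37/36)^s\geq M$. Then
$Mm_j\leq m_{j+s}\leq M^3m_j$ for all $j$. Define
\[
T_v=\bigoplus_{j=0}^v2^j\cdot(m_{v-j}*Y).
\]
Since $18m_{j+1}\leq19m_j$, the variable $2\cdot(18*T_v)$ is a summand of
$(19*T_v)\oplus R$, where $R=2^{v+1}\cdot(324*Y)$. As $2^v\cdot Y$ is a summand
of $T_v$, we have $\Phi_{T_v}(R)\leq324\,\Phi_Y(2\cdot Y)=O(\delta)$. So
lemma~\ref{decay} gives
\[
\delta(M*T_v)\leq0.99\,\delta(T_v)+O(\delta).
\]
Next, $T_{v+s}$ is a summand of $(M^3*T_v)\oplus2^v\cdot T_s$, and
$\Phi_Y(T_s)=O(\delta)$ by lemma~\ref{basic}. Hence
\begin{equation}\label{step}
H(T_{v+s})-H(T_v)\leq M^3\delta(T_v)+O(\delta).
\end{equation}
Finally, $T_{v+s}$ is obtained from $M*T_v$ by adding an independent
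$\eta_0$-regular variable. By \eqref{addreg} and \eqref{step},
\[
\delta(T_{v+s})\leq\delta(M*T_v)+\eta_0\bigl(H(T_{v+s})-H(T_v)\bigr)
\leq0.995\,\delta(T_v)+O(\delta).
\]
Since $\delta(T_0)\leq18\delta$, we get $\delta(T_v)=O(\delta)$ whenever $s$
divides $v$. For these $v$, \eqref{step} gives
$H(T_v)\leq H(Y)+O((v+1)\delta)$. It remains to note that $2^r*B_r(Y)$ is a
summand of $T_v$ for some such $v=O(r)$.

(b) By (a), $\delta(u*Y)\leq H(2u*Y)-H(Y)=O(\delta\log2u)$. Now use
lemma~\ref{basic}(d).

(c) Put $d_j=\delta(M^j*B_r(Y))$ and $e_j=\delta(M^j*Y)$. Apply
lemma~\ref{decay} to $T=M^j*B_r(Y)$ and $R=2^r\cdot(18M^j*Y)$. Here
$\Phi_T(R)\leq54e_j$, so $d_{j+1}\leq0.99\,d_j+O(e_j)$. We have
$d_0\leq r\delta$, and by (a)
\[
\sum_{j<i'}e_j\leq H(M^{i'}*Y)-H(Y)=O(i'\delta).
\]
Summing the recurrence gives
$\sum_{i\leq j<i'}d_j=O((0.99^ir+i')\delta)$. This suffices, because passing
from $M^j*B_r(Y)$ to $M^{j+1}*B_r(Y)$ adds at most $Md_j$ to the entropy.
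\end{proof}

\section{Sums of polynomial dilates}\label{secpoly}
Decreasing $\eta$ makes a minimizer of $\tau$ grow more slowly, but lets it
lose more of the entropy of $A$. Lemma~\ref{cover} charges for this loss $k$
times. The value of $t$ in \eqref{deft} balances the two effects.

\begin{proof}[Proof of theorem~\ref{mainthm}]
In this proof the implied constants depend on $n$. Put $\kappa=\log K$. We may
assume $k\leq2^{h_0}$, since otherwise all the $P_i$ vanish. Expanding the
product and using \eqref{deft}, we find
\begin{equation}\label{product}
\prod_{j=0}^n(1+h_j/t)\leq2^{n+1}k.
\end{equation}

Take $\eta=\eta_0/(2t)$, and $w_j=\eta_0/(2n)$ for $1\leq j\leq n$. Then
$\tau$-regular variables are $\eta_0$-regular. By compactness there is a pair
$(Y_1,Y_2)$ that minimizes $\tau$ among pairs supported on $A$. Comparison with
the uniform distribution gives
\begin{equation}\label{taubound}
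\tau(Y_1,Y_2)\leq4\kappa-2\eta\log\abs{A}.
\end{equation}
Let $Y=Y_1\oplus Y_2\oplus(-Y_1)\oplus(-Y_2)$. The pair $(Y,Y)$ is the sum of
the $\tau$-regular pairs $(Y_1,Y_2)$, $(Y_2,Y_1)$ and their negatives. So $Y$
is symmetric and $\tau$-regular. From \eqref{taubound} and
lemma~\ref{plunnecke},
\begin{equation}\label{Ybounds}
\log\abs{A}-2\kappa/\eta\leq H(Y)\leq\log\abs{A+\supp Y}
\leq\log\abs{A}+5\kappa.
\end{equation}

Define $T_0=Y$ and $T_j=\bigoplus_{u=0}^{h_j}\alpha_j^u\cdot T_{j-1}$ for
$1\leq j\leq n$. These variables are symmetric and $\tau$-regular. Put
\[
E(T)=H(T)-\log\abs{A}+2\kappa/\eta.
\]
The pair $(T_j,T_j)$ arises from $(Y_1,Y_2)$ by adding a $\tau$-regular pair.
So $\tau(T_j,T_j)\leq\tau(Y_1,Y_2)$ by lemma~\ref{closure}(c). With
\eqref{taubound} this gives
\begin{equation}\label{key}
\sum_{l=0}^nw_l\,\Phi_{T_j}(\alpha_l\cdot T_j)\leq\eta E(T_j).
\end{equation}
By \eqref{Ybounds} we have $E(T_0)=O(\kappa t)$, and therefore
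$\delta(Y)=O(\kappa)$. Lemma~\ref{basic}(c) and \eqref{key} give
\[
E(T_j)\leq(1+nh_j/t)E(T_{j-1}).
\]
Lemma~\ref{growth}(a) and \eqref{key} give, for every $r\geq1$,
\[
E\bigl(2^r*B_r(T_n)\bigr)\leq\bigl(1+O(r/t)\bigr)E(T_n).
\]
Combining these with \eqref{product}, we obtain
\begin{equation}\label{mainterm}
H\bigl(2^r*B_r(T_n)\bigr)\leq\log\abs{A}+O(\kappa kt)
\qquad\text{whenever }r=O(h_0+t).
\end{equation}

As in \cite{Buk}, expand the coefficients of the $P_i$ in binary. This lets us
apply lemma~\ref{cover} to the $N=\prod_{j=0}^n(h_j+1)$ maps
$2^{e_0}\alpha_1^{e_1}\dotsm\alpha_n^{e_n}$ with $0\leq e_j\leq h_j$. Take
$q=N^2$. By \eqref{product} we have $N\leq(2t)^{n+1}k$, and so
$\log(kq)=O(h_0+t)$. The first term in lemma~\ref{cover} is
$H(kq*B_{h_0+1}(T_n))$, which is therefore bounded by \eqref{mainterm}. The
second term is $O(\kappa kt)$ by \eqref{Ybounds}. The third is $O(\kappa k)$ by
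lemma~\ref{growth}(b). The theorem follows.
\end{proof}

For the lower bounds we choose the dilations at random.

\begin{lemma}\label{random}
Let $A$ and $\Xi$ be finite subsets of a field with $\abs{\Xi}\geq\abs{A}^k$.
Then there are $\xi_1,\dotsc,\xi_k\in\Xi$ with
$\abs{\xi_1\cdot A+\dotsb+\xi_k\cdot A}\geq\abs{A}^k/2$.
\end{lemma}
\begin{proof}
Choose the $\xi_i$ uniformly and independently. Distinct $a,a'\in A^k$ satisfy
$\sum\xi_ia_i=\sum\xi_ia_i'$ with probability at most $1/\abs{\Xi}$. So for
some choice this equation has at most $2\abs{A}^k$ solutions, including those
with $a=a'$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of theorem~\ref{sharpthm}]
If $t<4$, take all $\alpha_j$ and all $P_i$ equal to $1$, and let $A$ be a
large set of rationally independent reals. With $K=\abs{A}$ we have
$\abs{k*A}\geq\binom{\abs{A}}{k}\geq K^{k/3}\abs{A}$.

Suppose $t\geq4$. Let $J$ attain the maximum in \eqref{deft}, and write
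$\abs{J}=d+1$ and $j_0=\min J$. Let the $d$ numbers $\alpha_j$ with
$j\in J\setminus\{j_0\}$ be algebraically independent, and write $\alpha^e$,
$e\in\Z^d$, for the monomials in them. Let all other $\alpha_j$ with $j\geq1$
equal $2$. Let $\Xi$ consist of the sums $\sum_ec_e\alpha^e$ over
$0\leq e_j\leq h_j$, with integer coefficients $0\leq c_e\leq2^{h_{j_0}/2}$.
Every element of $\Xi$ is $P(\alpha)$ for a polynomial allowed in
theorem~\ref{mainthm}. If $j_0=0$ this is because $2^{h_0/2}\leq2^{h_0}/k$.
Otherwise we expand each $c_e$ in powers of $\alpha_{j_0}=2$. Moreover
\[
\log\abs{\Xi}\geq\tfrac12\prod_{j\in J}h_j=\tfrac12kt^{d+1}.
\]

The set $A$ is a $d$-dimensional version of the construction in \cite{KL}. Let
$s=\lfloor t/2\rfloor\geq2$ and $\phi(e)=\max(0,s-\norm{e}_\infty)$, and put
\[
A=\Bigl\{\sum_{e\in\Z^d}c_e\alpha^e: c_e\in\Z,\ 0\leq c_e<2^{\phi(e)}\Bigr\}.
\]
Then $\log\abs{A}=\sum_{l=1}^s(2l-1)^d$ lies between $s^{d+1}/(d+1)$ and
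$t^{d+1}/2$. In an element of $A+\alpha_j\cdot A$, the coefficient of
$\alpha^e$ lies in $[0,3\cdot2^{\phi(e)})$, and it vanishes if
$\norm{e}_\infty>s$. So we may take $\log K=2(2s+1)^d$. As
$\abs{A}^k\leq\abs{\Xi}$, lemma~\ref{random} provides a sum of dilates of size
at least
\[
\abs{A}^k/2\geq\abs{A}^{1+k/4}\geq K^{c_nkt}\abs{A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of corollary~\ref{transcor}]
Let $\abs{A+\alpha\cdot A}=K\abs{A}$. Since $\alpha\neq0$,
lemma~\ref{plunnecke} gives $\abs{A+A}\leq K^2\abs{A}$. The polynomials of
degree at most $h$ with coefficients in $[0,2^h)$ take at least
$2^{h^2}\geq\abs{A}^2$ distinct values at $\alpha$. By lemma~\ref{random}, two
such polynomials satisfy
$\abs{P_1(\alpha)\cdot A+P_2(\alpha)\cdot A}\geq\abs{A}^2/2$.
Theorem~\ref{mainthm} then gives $\abs{A}/2\leq K^{O(h)}$.
\end{proof}

\section{Sums of integer dilates}\label{secint}
To obtain the coefficient $1$ in front of $L$, we can afford only about one
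factor of $K$ for each binary digit. For this we need sums of dependent
variables. Let $H^*(X,Y)$ be the maximum of $H(X+Y)$ over all couplings of $X$
and $Y$, and put
\[
\delta^*(X)=H^*(X,X)-H(X)\geq\delta(X).
\]
Such maximal couplings are studied in \cite{GMT} and \cite{NNZ}.

\begin{lemma}\label{horner}
For all $Y$ and $Z$ we have
$H(B_r(Y))\leq H(Z)+r\bigl(\delta^*(Z)+\Phi_Z(Y)\bigr)$.
\end{lemma}
\begin{proof}
Let $N$ be independent of $Z$, and put $W=N+2^jZ$. Let $(N',Z')$ be a
conditionally independent copy of $(N,Z)$ given $W$. Then
$N+2^{j+1}Z=W+2^jZ=N'+2^j(Z+Z')$, and so
\[
H(N')+H(Z+Z')\geq H(W+2^jZ,Z+Z')\geq H(W+2^jZ)+H(Z'\mid W,Z).
\]
The last term equals $H(Z\mid W)=H(Z)+H(N)-H(W)$. Therefore
\[
H(N\oplus2^{j+1}\cdot Z)\leq H(N\oplus2^j\cdot Z)+\delta^*(Z).
\]
Take $N=B_{j+1}(Y)$, and set $B_0(Y)=0$. By lemma~\ref{basic}(a), the numbers
$g_j=H(B_j(Y)\oplus2^j\cdot Z)$ satisfy
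$g_{j+1}\leq g_j+\Phi_Z(Y)+\delta^*(Z)$. The lemma follows, as $g_0=H(Z)$ and
$g_r\geq H(B_r(Y))$.
\end{proof}

\begin{lemma}\label{maxreg}
Let $A$ and $K$ be as in theorem~\ref{intthm}, and let $\epsilon>0$. There is a
symmetric $X$, supported on $2*A-2*A$, such that for all $m\geq1$
\[
\delta^*(m*X)\leq\log K+\epsilon\bigl(H(m*X)-\log\abs{A}\bigr).
\]
\end{lemma}
\begin{proof}
Choose $A'\in\{A,-A\}$ with $\abs{A+A'}\leq K\abs{A}$. Define
\[
\tau^*(X_1,X_2)=2H^*(X_1,X_2)-(1+\epsilon)\bigl(H(X_1)+H(X_2)\bigr).
\]
This is continuous in the two laws, because a small change of the marginals can
be matched by a small change of the coupling. Let $(X_1,X_2)$ minimize it among
variables supported on $A$ and $A'$ respectively. The minimum is at most
$2\log K-2\epsilon\log\abs{A}$. We first show that for all $N_1,N_2$
\begin{equation}\label{maxadd}
\tau^*(N_1\oplus X_1,N_2\oplus X_2)\leq\tau^*(N_1,N_2).
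\end{equation}

Let $W_i=N_i+X_i$, with $N_i$ independent of $X_i$. Couple $W_1$ and $W_2$
optimally. Given $(W_1,W_2)=(w_1,w_2)$, couple the two laws
$(X_i\mid W_i=w_i)$ optimally, and set $N_i=W_i-X_i$. Each pair $(N_i,X_i)$
keeps its law. So
\begin{align*}
H^*(N_1,N_2)+H^*(X_1,X_2)&\geq H(W_1+W_2,X_1+X_2)\\
&\geq H^*(W_1,W_2)+H(X_1+X_2\mid W_1,W_2).
\end{align*}
Minimality, applied to each pair of conditional laws, gives
\[
2H(X_1+X_2\mid W_1,W_2)\geq2H^*(X_1,X_2)-(1+\epsilon)\sum_iI(X_i;W_i).
\]
Since $I(X_i;W_i)=H(W_i)-H(N_i)$, these two inequalities yield \eqref{maxadd}.

By symmetry, \eqref{maxadd} also holds with $(X_1,X_2)$ replaced by
$(X_2,X_1)$, or by the negative of either pair. Let
$X=X_1\oplus X_2\oplus(-X_1)\oplus(-X_2)$. Repeated use of \eqref{maxadd} gives
\[
2\delta^*(m*X)-2\epsilon H(m*X)=\tau^*(m*X,m*X)\leq\tau^*(X_1,X_2),
\]
as required.
\end{proof}

The entropy of $X$ may be much smaller than $\log\abs{A}$, but then
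$\delta^*(m*X)$ is correspondingly smaller than $\log K$. We choose $\epsilon$
so that the two effects cancel.

\begin{proof}[Proof of theorem~\ref{intthm}]
In either case $\abs{A+A}\leq K^2\abs{A}$. So if $L\leq k$, the result follows
from theorem~\ref{mainthm} with $n=0$ and $h_0=2k$. Suppose $L>k$, and put
\[
\kappa=\log K,\qquad r=\lfloor L\rfloor+1,\qquad \epsilon=k/r<1.
\]
Let $i$ be the least integer with $0.99^i\leq\epsilon$, and let $m$ be the
least power of two with $m\geq M^i/\epsilon$. Then
$1\leq\log m=O(\log(2/\epsilon))$.

Take $X$ from lemma~\ref{maxreg}, and put $Z=m*X$ and
$\Delta=\log\abs{A}-H(X)$. By lemma~\ref{plunnecke}, $\Delta\geq-4\kappa$. The
numbers $E_j=H(2^j*X)-\log\abs{A}+\kappa/\epsilon$ satisfy
\[
E_{j+1}-E_j=\delta(2^j*X)\leq\epsilon E_j,\qquad \epsilon E_0\leq5\kappa.
\]
As $(1+\epsilon)^{\log m}=O(1)$, we get $\delta(2^j*X)=O(\kappa)$ for
$j\leq\log m$. Hence $H(Z)\leq H(X)+O(\kappa\log m)$, and
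$\Phi_Z(X)=O(\kappa/m)$ by lemma~\ref{basic}(d). It follows that
\begin{equation}\label{Zbounds}
H(Z)\leq\log\abs{A}+O(\kappa\log m),\qquad
\delta^*(Z)\leq\kappa-\epsilon\Delta+O(\epsilon\kappa\log m).
\end{equation}

Next we find an $\eta_0$-regular variable $Y$ close to $X$ for which
$\Phi_Z(Y)$ is small. For $y\in\supp X$ put
\[
\psi(y)=D(X+y\,\|\,X\oplus X)+m\,D(Z+y\,\|\,Z\oplus X).
\]
If $Y'$ is supported on $\supp X$, then the average of
$D(Z+y\,\|\,Z\oplus X)$ over $y=Y'$ equals
$\Phi_Z(Y')+D(Z\oplus Y'\,\|\,Z\oplus X)$. The same holds with $X$ in place of
$Z$. Thus
\begin{equation}\label{psi}
\E\psi(Y')\geq\Phi_X(Y')+m\Phi_Z(Y'),\qquad
\E\psi(X)=\delta(X)+m\Phi_Z(X)=O(\kappa).
\end{equation}
Take $\tau$ with $n=0$ and $\eta=\eta_0$. Let $(Y_1,Y_2)$ minimize
$\tau(Y_1,Y_2)+\E\psi(Y_1)+\E\psi(Y_2)$ among pairs supported on $\supp X$.
Conditioning does not change the last two terms on average, so this pair is
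$\eta_0$-regular. Comparison with $(X,X)$ gives
\[
\sum_{l=1}^2\Bigl(\E\psi(Y_l)-\eta_0\bigl(H(Y_l)-H(X)\bigr)\Bigr)\leq O(\kappa).
\]
Each of the two terms is at least $\frac12\E\psi(Y_l)\geq0$, because
$H(Y_l)-H(X)\leq\Phi_X(Y_l)\leq\E\psi(Y_l)$. So $\E\psi(Y_l)=O(\kappa)$ and
$H(Y_l)\geq H(X)-O(\kappa)$.

Let $Y=Y_1\oplus Y_2\oplus(-Y_1)\oplus(-Y_2)$. It is symmetric,
$\eta_0$-regular and supported on $8*A-8*A$. Since $X$ and $Z$ are symmetric,
\eqref{psi} gives
\[
H(Y)\geq H(X)-O(\kappa),\qquad\Phi_X(Y)=O(\kappa),\qquad
\Phi_Z(Y)=O(\kappa/m).
\]
In particular $\delta(Y)\leq H(X)+2\Phi_X(Y)-H(Y)=O(\kappa)$, and
$\Phi_Z(M^i*Y)=O(\epsilon\kappa)$.

As $\abs{\lambda_l}<2^r$ for every $l$, we can apply lemma~\ref{cover} to the
maps $1,2,\dotsc,2^{r-1}$ with $q=r^2$. By lemmas~\ref{plunnecke}
and~\ref{growth}(b),
\[
\log\abs{\lambda_1\cdot A+\dotsb+\lambda_k\cdot A}
\leq H\bigl(kr^2*B_r(Y)\bigr)+k\Delta+O(k\kappa).
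\]
Choose $i'>i$ with $M^{i'}\geq kr^2$ and $i'=O(\log r)$. By
lemma~\ref{growth}(c),
\[
H\bigl(kr^2*B_r(Y)\bigr)\leq H\bigl(B_r(M^i*Y)\bigr)
+O\bigl((k+\log r)\kappa\bigr).
\]
By lemma~\ref{horner}, \eqref{Zbounds} and the identity $\epsilon r=k$,
\[
H\bigl(B_r(M^i*Y)\bigr)\leq\log\abs{A}+r\kappa-k\Delta+O(k\kappa\log m).
\]
When we add the last three inequalities, the terms $k\Delta$ cancel. Both
$\log r$ and $k\log m$ are $O(k\log(2+L/k))$, so the theorem follows.
\end{proof}

The factor $\log(2+L/k)$ comes mainly from the slow growth of $\delta^*(m*X)$
that lemma~\ref{maxreg} permits. We do not know whether it is needed, even for
$A+\lambda\cdot A$, where theorem~\ref{intthm} gives
$p=\log\abs{\lambda}+O(\log\log\abs{\lambda})$ for large $\abs{\lambda}$.

\begin{question}
Does \eqref{goal} hold with $p=L+O(k)$?
\end{question}

\begin{thebibliography}{GGMT25}

\bibitem[Buk08]{Buk}
Boris Bukh.
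\newblock Sums of dilates.
\newblock {\em Combin. Probab. Comput.}, 17(5):627--639, 2008.

\bibitem[BZ17]{BZ}
Albert Bush and Yi Zhao.
\newblock New upper bound for sums of dilates.
\newblock {\em Electron. J. Combin.}, 24(3), 2017.
\newblock arXiv:1607.04888.

\bibitem[CL23]{CL}
David Conlon and Jeck Lim.
\newblock Sums of transcendental dilates.
\newblock {\em Bull. London Math. Soc.}, 55:2400--2406, 2023.

\bibitem[GGMT25]{GGMT}
W.~T. Gowers, Ben Green, Freddie Manners, and Terence Tao.
\newblock On a conjecture of {M}arton.
\newblock {\em Ann. of Math.}, 201(2):515--549, 2025.

\bibitem[GMT25]{GMT}
Ben Green, Freddie Manners, and Terence Tao.
\newblock Sumsets and entropy revisited.
\newblock {\em Random Structures Algorithms}, 66(1), 2025.

\bibitem[HP21]{HP}
Brandon Hanson and Giorgis Petridis.
\newblock A question of {B}ukh on sums of dilates.
\newblock {\em Discrete Anal.}, 2021.

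\bibitem[K{\L}06]{KL}
Sergei Konyagin and Izabella {\L}aba.
\newblock Distance sets of well-distributed planar sets for polygonal norms.
\newblock {\em Israel J. Math.}, 152:157--179, 2006.

\bibitem[NNZ26]{NNZ}
Chandra Nair, Aref Namayandeh, and Zhaobang Zhu.
\newblock From an entropic inequality for sums in abelian groups to the
  theorems of {R}uzsa and {P}l\"unnecke.
\newblock arXiv:2610.11614, 2026.

\bibitem[Rag25]{Rag}
Rushil Raghavan.
\newblock Improved bounds for the {F}reiman--{R}uzsa theorem.
\newblock arXiv:2512.11217, 2025.

\bibitem[Ruz89]{Ruz}
Imre~Z. Ruzsa.
\newblock An application of graph theory to additive number theory.
\newblock {\em Scientia, Series A}, 3:97--109, 1989.

\bibitem[SS16]{SS}
Tomasz Schoen and Ilya~D. Shkredov.
\newblock Additive dimension and a theorem of {S}anders.
\newblock {\em J. Aust. Math. Soc.}, 100(1):124--144, 2016.

\end{thebibliography}

\end{document}
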